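\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A note on elliptic coordinates on $e(3)$\\
and the spectrum of the Clebsch system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write down a deformation of the elliptic coordinates which
separates the Clebsch system on the generic symplectic leaves of
$e^*(3)$, and we quantize it. For every admissible monopole charge,
the joint spectrum of the two quantum Clebsch hamiltonians is shown to
be determined by the monodromy of one ordinary differential equation
on an elliptic curve, and all multiplicities are found. At zero charge
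this equation is the ellipsoidal wave equation.
\end{abstract}

Let $J,x\in\mathbb R^3$ be the standard coordinates on the dual of the
Lie algebra $e(3)$, so that
\begin{equation}\label{e3}
\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad
\{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,x_j\}=0 .
\end{equation}
The symplectic leaf
$\mathcal O_{ab}=\{\la x,x\ra=a^2,\ \la x,J\ra=b\}$, $a>0$, is the
phase space of a particle on a sphere in the field of a magnetic
monopole of charge $s=b/a$. The scalar product $\la\,,\ra$ and the
cross product $\wedge$ are always extended to $\CC^3$ bilinearly.

Fix $\alpha=\mathrm{diag}(\alpha_1,\alpha_2,\alpha_3)$ with
$\alpha_1<\alpha_2<\alpha_3$. After a shift we may assume that
$\sum\alpha_j=0$. Put $\varphi(\lambda)=\prod(\lambda-\alpha_j)$. The
elliptic coordinates $u_{1,2}$ of $x$ and the integrals $H,K$ of the
Clebsch system are given by
\begin{align}
U(\lambda)&=\frac{\varphi(\lambda)}{a^2}\sum_{j=1}^3
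\frac{x_j^2}{\lambda-\alpha_j}=(\lambda-u_1)(\lambda-u_2),\label{U}\\
\tau(\lambda)&=\la J,(\lambda-\alpha)J\ra+a^2U(\lambda)
=a^2\lambda^2+H\lambda+K.\label{tau}
\end{align}
In particular $H=\la J,J\ra+\la x,\alpha x\ra$.

Tsiganov \cite{ts06} completed $u_{1,2}$ to Darboux coordinates on
$\mathcal O_{ab}$ and observed that they separate $H$ only at $b=0$.
Separated variables for $b\ne0$ were later constructed in
\cite{ms15,sk19,fms21}, and those of Skrypnyk \cite{sk19} extend the
elliptic coordinates. These results concern the classical system. The
quantum hamiltonians are known to commute \cite{ams12,vy20}, but to
our knowledge their spectral problem has been reduced to an ordinary
differential equation only at $b=0$, or when two of the $\alpha_j$
coincide.

Our aim is to carry out this reduction for all $b$. Let $\wp$ be the
Weierstrass function with $\wp'^2=4\varphi(\wp)$, let $\Lambda$ be its
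period lattice and $\zeta$ its zeta function. The separated equation
will be
\begin{equation}\label{ode}
\psi''(t)=\bigl(a^2\wp(t)^2+b\,\wp'(t)+h\,\wp(t)+k\bigr)\psi(t).
\end{equation}
We first put the classical separation into a form which can be
quantized (Proposition \ref{p1}) and then find the separating
operator (Proposition \ref{p2}). The main result, Proposition
\ref{p3}, is a condition on (\ref{ode}) which is necessary and
sufficient for $(h,k)$ to be a joint eigenvalue of $H$ and $K$.

\medskip
We need suitable coordinates on the complex sphere
$S=\{\gamma\in\CC^3:\la\gamma,\gamma\ra=1\}$, where $x=a\gamma$. The
functions $w_j(t)=\sqrt{\wp(t)-\alpha_j}=t^{-1}+O(t)$ are meromorphic
and odd, and $w_j(t+\Omega)=\pm w_j(t)$ for $\Omega\in\Lambda$. Define
a vector $n(t)$ by
\[
n_j=c_jw_j(t),\qquad c_j^2=1/\varphi'(\alpha_j).
\]
Lagrange interpolation gives $\la n,n\ra=0$, $\la n,\alpha n\ra=-1$
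and $\la n,\alpha^2n\ra=\wp$. Differentiation gives
\[
(\wp-\alpha)n=3\wp n-n'',\quad (\wp-\alpha)n'=\tfrac12\wp'n,\quad
(\wp-\alpha)n''=\tfrac12(\wp''n-\wp'n').
\]
Put $\ell=\lambda-\wp(t)$. It follows that in the basis $n,n',n''$ the
form $Q=\la\,\cdot\,,(\lambda-\alpha)\,\cdot\,\ra$ has the matrix
\begin{equation}\label{gram}
\ell\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&-3\wp\end{pmatrix}
+\begin{pmatrix}1&0&0\\0&0&-\wp'/2\\0&-\wp'/2&-\wp''/2\end{pmatrix},
\end{equation}
where the first matrix is the Gram matrix, and that
$Q(n,n''')=\frac32\wp'$. As $n$ is isotropic and orthogonal to the
unit vector $n'$, we can choose the signs of the $c_j$ so that
$n\wedge n'=\ii n$.

The sphere $S$ is ruled by the lines $\gamma+\CC\nu$, where
$\gamma\wedge\nu=\ii\nu$, $\nu\neq0$. We call them \emph{generators}.
They are labelled by the points $[\nu]$ of the conic
$\la\nu,\nu\ra=0$. The map $t\mapsto[n(t)]$ identifies the conic with
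the quotient of $\CC/2\Lambda$ by $t\to-t$, because it is even and
$n_1/n_2$ has degree four on $\CC/2\Lambda$ and degree two on the
conic. The points $t\in\Lambda$ go to the four simple zeros of
$\la\nu,\alpha\nu\ra$. We call the corresponding generators
\emph{singular}.

Let $\Sigma$ be the surface of pairs $(\gamma,t)$, where $t\in\CC$ and
$\gamma$ lies on the generator $[n(t)]$. For $t\notin\Lambda$ it has
coordinates $(r,t)$ defined by
\begin{equation}\label{rt}
\gamma=r\,n(t)-n'(t),
\end{equation}
and $(-r,-t)$ gives the same $\gamma$ as $(r,t)$. In these coordinates
\begin{equation}\label{Urt}
U(\lambda)=\frac{\varphi(\lambda)-(r\ell+\wp'/2)^2}{\ell}
=\ell^2-(r^2-3\wp)\ell-r\wp'+\tfrac12\wp'' ,
\end{equation}
since both sides are quadratic in $\lambda$ and equal $(rw_j-w_j')^2$
at $\lambda=\alpha_j$. Now put
\begin{equation}\label{t12}
t=t_1+t_2,\qquad r=\zeta(t_1)+\zeta(t_2)-\zeta(t_1+t_2).
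\end{equation}
Then $rw_j(t)-w_j'(t)=w_j(t_1)w_j(t_2)$. Indeed, for fixed $t$ both
sides are elliptic in $t_1$, with the same principal parts and the
same constant term at $t_1=0$. Hence $\gamma_j=c_jw_j(t_1)w_j(t_2)$
and $u_i=\wp(t_i)$. Differentiating (\ref{t12}) and (\ref{U}) we get
\begin{equation}\label{di}
\frac{\p}{\p t_i}=\p_t-(u_i-\wp(t))\,\p_r,\qquad
U_r|_{\lambda=u_i}=\wp'(t_i).
\end{equation}
For each fixed $t$ an affine coordinate on the generator is an
elliptic function of $t_1$ of order two: it is $r$ if
$t\notin\Lambda$, and $\wp(t_1)$ if $t\in\Lambda$. Therefore
\begin{equation}\label{quot}
\Sigma=(\CC\setminus\Lambda)^2/\Gamma ,
\end{equation}
where the group $\Gamma$ is generated by $t_1\leftrightarrow t_2$ and
by the shifts $(t_1+\Omega,t_2-\Omega)$, $\Omega\in\Lambda$. The
quotient map is ramified along the lines $t_1-t_2\in\Lambda$.

\medskip
Next we recall the quantization of $\mathcal O_{ab}$, which exists for
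$2s\in\ZZ$ \cite{wy76}. The pairs $(\gamma,\nu)$ as above form a copy
of $SO(3,\CC)$, by $\gamma=Re_3$, $\nu=R(e_1-\ii e_2)$. A function on
its double cover $SL(2,\CC)$ has \emph{weight} $s$ if
$\Psi(\gamma,e^\phi\nu)=e^{s\phi}\Psi(\gamma,\nu)$. Such functions are
sections of a line bundle over $S$. Let
$\mathcal H_s\subset L^2(SU(2))$ be defined by the same condition with
imaginary $\phi$. The operators
\[
x=a\gamma,\qquad J=-\ii(\gamma\wedge\p_\gamma+\nu\wedge\p_\nu)
\]
satisfy (\ref{e3}) with $\{\,,\}$ replaced by $-\ii[\,,]$, and
$\la x,J\ra=as=b$. Under rotations $\mathcal H_s$ is the sum of the
representations of spins $|s|,|s|+1,\dots$, each taken once. The
operator $H$ is elliptic and self-adjoint, and $K$ is symmetric and
commutes with it. So $\mathcal H_s$ has an orthonormal basis of smooth
solutions of
\begin{equation}\label{eig}
\tau(\lambda)\Psi=\chi(\lambda)\Psi\quad\text{for all }\lambda,\qquad
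\chi(\lambda)=a^2\lambda^2+h\lambda+k .
\end{equation}

Any curve $m(z)\neq0$ with $m\wedge m'=\ii m$ gives a chart
$\gamma=\rho m-m'$, $\nu=e^\phi m$. We have $m\wedge m''=\ii m'$ and
$m'\wedge m''=\ii(m''+\la m'',m''\ra m)$. Taking scalar products with
$m'$ and $m''$, we find that the rotation $\dot\gamma=\xi\wedge\gamma$,
$\dot\nu=\xi\wedge\nu$ reads
\[
\dot z=\ii\la\xi,m\ra,\qquad \dot\rho=\ii\la\xi,m''-\rho m'\ra,\qquad
\dot\phi=-\ii\la\xi,m'\ra .
\]
We represent $\Psi$ by its values at $\phi=0$. Then
\begin{equation}\label{J}
J=m\,\p_z+m''\p_\rho-m'\theta,\qquad \theta=\rho\,\p_\rho+s ,
\end{equation}
and for any constant symmetric form $Q$, with
$Q_{ij}=Q(m^{(i)},m^{(j)})$,
\begin{align}
Q(J,J)={}&Q_{00}\p_z^2+2Q_{02}\p_z\p_\rho+Q_{01}(1-2\theta)\p_z
+Q_{22}\p_\rho^2\nonumber\\
&-Q_{12}(2\theta+1)\p_\rho+Q_{11}\theta^2-Q_{02}\theta+Q_{03}\p_\rho .
\label{QJ}
\end{align}
Take $m=n$ and substitute (\ref{gram}) and (\ref{Urt}). On functions
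of weight $s$ the operator $\tau(\lambda)$ becomes
\begin{equation}\label{taus}
\tau_s=(\p_t-\ell\p_r)^2-U(\p_r^2-a^2)-(s+1)U_r\p_r
-\tfrac12s(s+1)U_{rr},
\end{equation}
where $U_r=-2r\ell-\wp'$ and $U_{rr}=-2\ell$. The separation rests on
the fact that $U$ is quadratic in $r$.

We begin with the classical system. Note that the equations
$x\wedge n=\ii an$, $\la n,\alpha n\ra=-1$ define $n$, up to sign, as
an algebraic function of $x$.

\begin{prop}\label{p1}
Let $v_{1,2}$ be the elliptic coordinates of the vector
\begin{equation}\label{X}
X=x+\frac{b\,n}{a-\la n,J\ra},
\end{equation}
and let
\[
y_i=\frac{2\varphi(v_i)}{a}\sum_{j=1}^3\frac{X_jn_j}{v_i-\alpha_j},
\qquad \pi_i=\frac{\ii\,\la n,(v_i-\alpha)J\ra}{y_i}.
\]
Near a generic point of the complexified leaf $\mathcal O_{ab}$ we
have $\{v_1,v_2\}=\{\pi_1,\pi_2\}=0$, $\{\pi_i,v_j\}=\delta_{ij}$ and
\begin{equation}\label{sep}
4\varphi(v_i)\pi_i^2+a^2v_i^2+b\,y_i+Hv_i+K=0,\qquad
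y_i^2=4\varphi(v_i).
\end{equation}
At $b=0$ these variables are the usual elliptic coordinates and
momenta.
\end{prop}
\textbf{Proof}: Replace $\p_t,\p_r$ in (\ref{J}) by
$-\ii p_t,-\ii p_r$, where $\{p_t,t\}=\{p_r,r\}=1$. For first order
operators this turns $-\ii[\,,]$ into $\{\,,\}$. The commutation
relations are polynomial in $s$, so they hold for any $s=b/a$. Thus
$r,t,p_r,p_t$ are Darboux coordinates. By (\ref{gram}),
\[
P:=-\ii p_r=-\la n,J\ra,\qquad
p_t-\ell p_r=\ii\la n,(\lambda-\alpha)J\ra,
\]
\[
\tau(\lambda)=-(p_t-\ell p_r)^2-U(P^2-a^2)-sU_rP-\tfrac12s^2U_{rr}.
\]
The shift $\tilde r=r+\delta$ with $\delta=s/(P+a)$ is canonical, and
it sends $x$ to $X$. It sends $U$ to
$\tilde U=U+\delta U_r+\frac12\delta^2U_{rr}$. Since
$\delta(P^2-a^2)+b=sP$ and $\delta^2(P^2-a^2)+2b\delta=s^2$, we get
\[
\tau(\lambda)=-(p_t-\ell p_r)^2-\tilde U(P^2-a^2)-b\,\tilde U_r .
\]
Apply the point transformation (\ref{t12}) to $(\tilde r,t)$. By
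(\ref{di}), $v_i=\wp(t_i)$, $y_i=\tilde U_r(v_i)=\wp'(t_i)$, and the
momentum conjugate to $t_i$ is $y_i\pi_i$. Setting $\lambda=v_i$ gives
(\ref{sep}). At $b=0$ only the point transformation remains.
\qed

The shift (\ref{X}) is generated by a multiple of $s\log(P+a)$, so its
quantum analogue should be a power of
\[
D_\pm=\p_r\pm a .
\]
In invariant form $D_\pm=-\la\nu,J\ra\pm a\epsilon$, where $\epsilon$
is defined by $\nu=\epsilon\,n(t)$. The function $\epsilon$ is
constant along generators, holomorphic over $\Sigma$, and zero at
$t\in\Lambda$. So $D_\pm$ raise the weight by one and are holomorphic
on the whole of $\Sigma$. In the chart (\ref{J}) they equal
$\p_\rho\pm a\epsilon$.

For half-odd $s$, that is $s\in\frac12+\ZZ$, we use the
Riemann--Liouville derivative with a base point $r_0(t)$. It acts
termwise on series $\sum g_\mu(t)E_\mu$ over
$\mu\in\frac12+\ZZ$, $\mu\ge\mu_0$, by
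\begin{equation}\label{RL}
D_+^\kappa E_\mu=E_{\mu-\kappa},\qquad
E_\mu=e^{-ar}\frac{(r-r_0)^\mu}{\Gamma(\mu+1)} .
\end{equation}
Here $E_{-1}=E_{-2}=\dots=0$, and
$\Gamma(\mu+1)/\Gamma(\mu+1-s)=O(\mu^s)$. Hence $D_+^s$ maps
$(r-r_0)^{1/2}g$, with $g$ entire in $r$, to a function entire in $r$.
We give the result weight $s$. In another chart it is then obtained,
up to sign, by the same rule with $\rho$ and $a\epsilon$ in place of
$r$ and $a$.

\begin{prop}\label{p2}
Let $s\ge0$, $b=as$ and $\sigma(\lambda)=\tau_0(\lambda)-bU_r$. A
function $\Phi$ satisfies $\sigma(\lambda)\Phi=\chi(\lambda)\Phi$ for
all $\lambda$ if and only if it satisfies (\ref{ode}) in each of the
variables $t_1,t_2$. Moreover,
\begin{equation}\label{int}
\tau_sD_+^s=D_+^s\sigma\quad(2s\in\ZZ),\qquad
D_-^s\tau_{-s}=\sigma D_-^s\quad(s\in\ZZ).
\end{equation}
\end{prop}
\textbf{Proof}: The operator $\sigma-\chi$ has degree one in
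$\lambda$, so it is enough to substitute $\lambda=u_1$ and
$\lambda=u_2$ into its coefficients. By (\ref{di}) this turns
$(\p_t-\ell\p_r)^2$ into $\p_{t_i}^2+\wp'(t_i)\p_r$, and $\sigma$ into
$\p_{t_i}^2-b\wp'(t_i)$. This proves the first claim.

The powers of $D=D_+$ commute with $\p_t-\ell\p_r$ and satisfy
$D^\kappa r=rD^\kappa+\kappa D^{\kappa-1}$. For fractional powers both
facts follow at once from (\ref{RL}). We have
\[
(\p_t-\ell\p_r)^2-\sigma=UD(D-2a)+U_r\bigl(D+(s-1)a\bigr).
\]
Multiplying on the left by $D^s$ gives
\begin{align*}
&UD(D-2a)D^s+U_r\bigl[s(D-2a)+D+(s-1)a\bigr]D^s\\
&\qquad+U_{rr}\bigl[\tfrac12s(s-1)(D-2a)+sD+s(s-1)a\bigr]D^{s-1}.
\end{align*}
The two brackets equal $(s+1)\p_r$ and $\frac12s(s+1)D$. By
(\ref{taus}) this is the first identity. For integer $s$ of either
sign the computation is valid for formal pseudodifferential operators.
The change $(s,a)\to(-s,-a)$ preserves $\sigma$ and gives
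$\tau_{-s}D_-^{-s}=D_-^{-s}\sigma$, which is the second identity.
\qed

The identities (\ref{int}) are local. To pass to the spectrum we need
three lemmas.

\begin{lem}\label{l1}
An eigenfunction $\Psi\in\mathcal H_s$ of $H$ extends holomorphically
to $SL(2,\CC)$. It satisfies $|\Psi(r,t)|\le Ce^{C|r|}$, locally
uniformly in $t\notin\Lambda$.
\end{lem}
\textbf{Proof}: Let $\Psi_j$ be the component of spin $j$, and let
$R_j$ be the norm of $\sum_{i\ge j}\Psi_i$. The potential is bounded
and changes the spin by at most two. Hence
$(j(j+1)-|h|)R_j\le CR_{j-2}$, and so $R_j\le C_1^{j+1}/\Gamma(j+1)$.
Being a matrix element, $\Psi_j$ satisfies
$|\Psi_j(g)|\le\sqrt{2j+1}\,\|g\|^{2j}R_j$ on $SL(2,\CC)$. So
$\sum\Psi_j$ converges uniformly on compact sets.

The operator $\p_r=-\la\nu,J\ra$ preserves the spin and raises the
weight, so $\Psi_j(r,t)$ is a polynomial in $r$ of degree at most
$j-s$. Its bound on $|r|=1$ therefore gives
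$|\Psi_j|\le C_2^{j+1}|r|^{j-s}/\Gamma(j+1)$ for $|r|\ge1$. It remains
to sum over $j$.
\qed

Near a singular generator we use the chart (\ref{J}) in which $m(z)$
is a complex rotation of $\frac12(1-z^2,\ii+\ii z^2,2z)$ and the
generator is $z=0$.

\begin{lem}\label{l2}
Let $\Psi$ be a solution of (\ref{eig}) of weight $s$, holomorphic for
$\rho\in\CC$ and small $z\ne0$, and possibly two-valued in $z$.

(a) If $\Psi$ is single-valued and $s+\frac12$ is not a negative
integer, then $\Psi$ is holomorphic at $z=0$.

(b) If $\Psi$ changes sign around $z=0$ and $s$ is half-odd, then
$\Psi=0$.
\end{lem}
\textbf{Proof}: The function $f=\la m,\alpha m\ra$ has a simple zero
at $z=0$, and $\la m'',m''\ra=0$. Write $H\Psi=h\Psi$ and
$K\Psi=k\Psi$ by means of (\ref{QJ}), and use the first equation to
remove $\Psi_{z\rho}$ from the second. We get
\begin{equation}\label{loc}
\Psi_{z\rho}=A\Psi,\qquad f\Psi_{zz}+(\tfrac12-s)f'\Psi_z=B\Psi .
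\end{equation}
Here $A$ and $B$ are second order operators in $\p_\rho$ alone, with
polynomial coefficients. Their leading coefficients are
$A_2=\frac12\rho^2$ and $B_2=\frac12f'\rho^3+O(\rho^2)$.

Differentiate the second equation in $\rho$ and use the first. This
expresses $(B_2-fA_2^2)\Psi_{\rho\rho\rho}$ through
$Y=(\Psi,\Psi_\rho,\Psi_{\rho\rho},\Psi_z)$ with polynomial
coefficients. Hence $z\,\p_zY=M(z,\rho)Y$, with $M$ holomorphic near
any point $(0,\rho)$ at which $B_2\ne0$. Near such a point $\Psi$
grows at most like a fixed power of $1/|z|$.

The coefficients of the Laurent expansion $\Psi=\sum g_\mu(\rho)z^\mu$
are entire, so a nonzero $\Psi$ has a lowest exponent $\mu$. The
second equation (\ref{loc}) gives $\mu(\mu-s-\frac12)=0$. In case (a)
$\mu$ is an integer, so $\mu\ge0$. In case (b) $\mu$ is half-odd,
which is impossible.
\qed

Let $M_1,M_2\in SL(2,\CC)$ be the monodromy matrices of (\ref{ode})
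along the basic cycles of the punctured torus
$(\CC\setminus\Lambda)/\Lambda$. Their commutator is the monodromy
around $t=0$. Let $W$ be the space of solutions which are holomorphic
in $\CC\setminus\Lambda$ and $2\Lambda$-periodic.

\begin{lem}\label{l3}
Let $b=as$.

(a) If the monodromy around $t=0$ is $(-1)^{2s}I$, then (\ref{ode})
has a basis $\psi_\pm=e^{\pm a/t}t^{1\pm s}g_\pm(t)$, where $g_\pm$
are holomorphic at $0$ and $g_\pm(0)=1$.

(b) If $s\ge0$ is an integer and $W\ne0$, then (a) applies and
$W=\CC\psi$. Here $\psi(t+\Omega)=\pm\psi(t)$ for $\Omega\in\Lambda$,
and $\psi=C_+\psi_++C_-\psi_-$ with $C_-\ne0$.
\end{lem}
\textbf{Proof}: (a) The substitution $\psi=t\,y(\xi)$, $\xi=1/t$,
gives $y''=(a^2-2b/\xi+\dots)y$. This equation has solutions
asymptotic to $e^{\pm a\xi}\xi^{\mp s}$, each in a sector of any
opening less than $3\pi$ \cite[Ch.~7]{ol74}. So each of $g_\pm$ tends
to $1$ in a sector of opening greater than $2\pi$. By assumption they
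are single-valued, hence they are holomorphic at $0$.

(b) Let $\psi\in W$ be a common eigenvector of the group
$\Lambda/2\Lambda$. Then $M_1$ and $M_2$ are, up to sign, unipotent
with a common eigenvector. So they commute, and (a) applies. If
$\dim W=2$, then $M_i^2=I$ and therefore $M_i=\pm I$. In this case
$\psi_+\psi_-$ is a nonzero elliptic function without poles which
vanishes at $0$, and this is impossible. If $C_-=0$, the function
$\psi(t)\psi(-t)$ gives the same contradiction.
\qed

\begin{prop}\label{p3}
Let $a>0$, $2s\in\ZZ$, $b=as$ and $(h,k)\in\CC^2$.

1. For integer $s$, the pair $(h,k)$ is a joint eigenvalue of $H,K$ in
$\mathcal H_s$ if and only if (\ref{ode}) has a nonzero
$2\Lambda$-periodic solution $\psi$ holomorphic in
$\CC\setminus\Lambda$. Every joint eigenvalue is simple. For $s\ge0$
the eigenfunction in $\mathcal H_{-s}$ is determined by
\begin{equation}\label{prod}
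D_-^s\Psi=\psi(t_1)\,\psi(t_2),
\end{equation}
and its complex conjugate is the eigenfunction in $\mathcal H_s$.

2. For half-odd $s$, the pair $(h,k)$ is a joint eigenvalue in
$\mathcal H_s$ if and only if all solutions of (\ref{ode}) change sign
around $t=0$. Every joint eigenvalue has multiplicity two. For $s>0$
one of the eigenfunctions is
\begin{equation}\label{cauchy}
\Psi=D_+^sG,\qquad G=\psi_+(t_1)\psi_-(t_2)-\psi_-(t_1)\psi_+(t_2),
\end{equation}
where the base point $r_0=2\zeta(t/2)-\zeta(t)$ corresponds to
$t_1=t_2$.
\end{prop}
\textbf{Proof}: Complex conjugation maps $\mathcal H_s$ onto
$\mathcal H_{-s}$ and commutes with $H$ and $K$, whose eigenvalues are
real. The change $t\to-t$ reverses the sign of $b$ in (\ref{ode}). So
we may take $s\ge0$ and work in either of the spaces
$\mathcal H_{\pm s}$. A holomorphic function on $SL(2,\CC)$ is
determined by its values on $SU(2)$. Hence, by Lemma \ref{l1}, the
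eigenfunctions are exactly the nonzero solutions of (\ref{eig}) which
are holomorphic over $S$.

\smallskip
\emph{Integer $s$, necessity.} Let $\Psi\in\mathcal H_{-s}$ be an
eigenfunction. Then $\Phi=D_-^s\Psi$ is a holomorphic function on
$\Sigma$. In the variables $t_1,t_2$ it is $2\Lambda$-periodic in each
of them, so $\Phi\in W\otimes W$ by Proposition \ref{p2}. If $\Phi=0$,
then $e^{-ar}\Psi$ is a polynomial in $r$. So is $e^{ar}\Psi$, because
$\Psi(-r,-t)=(-1)^s\Psi(r,t)$, and thus $\Psi=0$. Hence $D_-^s$ embeds
the joint eigenspace in $W\otimes W$, and $W\ne0$. Lemma \ref{l3} now
gives simplicity and (\ref{prod}).

\smallskip
\emph{Integer $s$, sufficiency.} Take $\psi$ from Lemma \ref{l3}(b).
The product $\Phi=\psi(t_1)\psi(t_2)$ is $\Gamma$-invariant. By
(\ref{quot}) it is a holomorphic function on $\Sigma$, and it is
$2\Lambda$-periodic in $t$.

Suppose that $C_+\ne0$. By (\ref{int}), $D_+^s\Phi$ is a holomorphic
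solution of weight $s$ on the branched double cover $\Sigma/2\Lambda$
of $S$. Its sum $\Psi$ over the two sheets is a holomorphic solution
over $S$. On the generator $t=0$ we have $\Psi=2\p_\rho^s\Phi$ and
$\Phi=\psi(t_1)\psi(-t_1)$, and $\rho$ is an affine function of
$\wp(t_1)$. As $t_1\to+0$,
\[
\Phi\sim\pm C_+C_-\,t_1^2\,e^{2a/t_1}.
\]
So $\Phi$ is not a polynomial in $\rho$, and $\Psi\ne0$.

Suppose that $C_+=0$. For fixed $t\notin\Lambda$ a neighbourhood of
$r=\infty$ is parametrized by small $t_2$, with $r=t_2^{-1}+O(t_2)$.
So $e^{ar}\Phi=O(|r|^{s-1})$ is a polynomial in $r$. Consider the
space of functions $e^{-ar}q$, where $q$ is a polynomial in $r$ whose
coefficients are holomorphic on $(\CC\setminus\Lambda)/2\Lambda$. It
is preserved by $\tau_{-s}$, and $D_-$ acts on it bijectively, by
$q\to q_r-2aq$. By (\ref{int}) the element $\tilde\Psi=D_-^{-s}\Phi$
of this space is a solution of weight $-s$. The sum
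$\tilde\Psi(r,t)+(-1)^s\tilde\Psi(-r,-t)$ is nonzero, since its terms
contain different exponentials. It is a single-valued solution over
$S$ outside the singular generators, and it extends across them by
Lemma \ref{l2}(a).

\smallskip
\emph{Half-odd $s$, necessity.} Let $\Psi\in\mathcal H_s$ be an
eigenfunction. By Lemma \ref{l1} its Laplace transform
\[
F(p,t)=\sum_{j\ge0}\p_r^j\Psi(0,t)\,p^{-j-1}
\]
is holomorphic for large $|p|$. Modulo polynomials in $p$ the
transform replaces $\p_r$ by $p$ and $r$ by $-\p_p$. The coefficients
of $\ell^1$ and $\ell^0$ in (\ref{eig}), (\ref{taus}) give, again
modulo polynomials in $p$,
\begin{align}
(p^2-a^2)(F_{pp}-3\wp F)+2(1-s)pF_p-2pF_t
&\equiv(2a^2\wp+h+s-s^2)F,\label{F1}\\
F_{tt}+s\wp'pF-(p^2-a^2)(\wp'F_p+\tfrac12\wp''F)
&\equiv\chi(\wp)F.\label{F2}
\end{align}
Differentiate (\ref{F1}) in $t$ and remove $F_{tt}$ by (\ref{F2}).
Together with (\ref{F1}) this gives an inhomogeneous linear system in
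$p$ for $Y=(F,F_t,F_p,F_{pt})$, holomorphic in the parameter $t$. Its
only finite singularities are simple poles at $p=\pm a$, so $F$
extends to $p\in\CC\setminus[-a,a]$.

At each pole the residue matrix has the $2\times2$ block form
\[
\begin{pmatrix}0&0\\ *&(s-1)I\end{pmatrix},
\]
and the residue of the inhomogeneous term lies in its image. Since
$s\notin\ZZ$, the Frobenius method gives
$Y=Y_0+(p\mp a)^{s-1}Y_1$ with holomorphic $Y_0,Y_1$. The vector
$Y_1(\pm a)$ has zero first and second components, and it determines
$Y_1$. Thus near $p=a$
\[
F=F_0+(p-a)^sF_1,\qquad Y_1(a)=(0,0,s\psi,s\psi'),\qquad
\psi(t):=F_1(a,t),
\]
with $F_0,F_1$ holomorphic. The term $(p-a)^sF_1$ is half the
difference of two branches of $F$, so it satisfies (\ref{F2}) exactly.
The lowest order in $p-a$ gives $\psi''-as\wp'\psi=\chi(\wp)\psi$,
which is (\ref{ode}).

The linear map $\Psi\mapsto\psi$ is injective. Indeed, if $\psi=0$,
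then $F$ is holomorphic at $p=a$ and so has no jump across $[-a,a]$.
Then it is single-valued near $p=-a$, and hence holomorphic there too.
An entire function which vanishes at infinity is zero.

The rotations by $\pi$ about the coordinate axes commute with $H$ and
$K$, and their lifts to $SU(2)$ anticommute on $\mathcal H_s$. So the
joint eigenspace has dimension at least two. Therefore its dimension
is exactly two, and every solution of (\ref{ode}) comes from some
$\Psi$. Finally, in the chart of Lemma \ref{l2} we have
$\Psi(r,t)=\epsilon^{-s}\Psi(\rho,z)$, where $m=\epsilon n$ and
$\epsilon$ has a simple zero at $t=0$. So $\Psi(r,t)$, $F$ and $\psi$
all change sign around $t=0$.

\smallskip
\emph{Half-odd $s$, sufficiency.} Now $M_1M_2=-M_2M_1$, so the $M_i$
are traceless and $M_i^2=-I$. Translation by $\Omega\in\Lambda$
therefore acts on solutions by $\pm I$ if $\Omega\in2\Lambda$, and by
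a non-scalar matrix otherwise. Continuation in
$(\CC\setminus\Lambda)^2$ can only change the sign of $G$. Since
$\det M_i=1$,
\[
G(t_1+\Omega,t_2-\Omega)=\pm G(t_1+2\Omega,t_2)=\pm G(t_1,t_2).
\]
By (\ref{quot}), $G^2$ is a holomorphic function on $\Sigma$.

The Wronskian of $\psi_\pm$ is nonzero, so $G^2$ has a simple zero
along the curve $t_1=t_2$ in $\Sigma$. It does not vanish identically
on the other branch curves $t_1-t_2=\Omega\notin2\Lambda$, for
otherwise $(\psi_+(t),\psi_-(t))$ would be an eigenvector of a fixed
non-scalar matrix for all $t$. All its remaining zero curves have even
multiplicity. If $t\notin2\Lambda$, the curve $t_1=t_2$ meets the
generator in exactly one point $\rho_0(t)$. Hence over each small disc
in $\CC\setminus2\Lambda$
\[
G=(\rho-\rho_0(t))^{1/2}g(\rho,t),
\]
with $g$ holomorphic and entire in $\rho$.

By (\ref{RL}) and Proposition \ref{p2}, $\Psi=D_+^sG$ is a holomorphic
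solution of weight $s$ over each such disc. These solutions agree up
to sign on overlaps. Near $t\in\Lambda\setminus2\Lambda$ the function
$\Psi$ is holomorphic in $\sqrt z$, and its odd part vanishes by Lemma
\ref{l2}(b). So $\Psi$ continues analytically along every path on the
conic which avoids the point $[n(0)]$. The conic without this point is
simply connected, so $\Psi$ is single-valued. By Lemma \ref{l2}(a) it
extends across the remaining generator.

If $\Psi$ were zero, then by (\ref{RL}) $e^{ar}G$ would grow at most
polynomially in $r$. But for generic fixed $t$ and $t_2\to+0$ we have
$G\sim-\psi_-(t)\,e^{ar}r^{-1-s}$. Hence $\Psi\ne0$.
\qed

As a by-product, each of the two conditions on (\ref{ode}) forces $h$
and $k$ to be real, and holds for a countably infinite set of pairs
$(h,k)$. The case $C_+=0$ of the proof does occur, and it yields
levels of the asymmetric system in closed form.

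\begin{prop}\label{p4}
Let $2\omega$ be the least positive real period of $\wp$, let
$\eta=\zeta(\omega)$, and let $N$ be a positive integer. If $s=\pm1$
and $a=N\omega$, then
\[
h=2N^2\omega\eta,\qquad k=N^2\eta^2
\]
is a joint eigenvalue. Its eigenfunction in $\mathcal H_{-1}$ is
$\Psi=\sinh\bigl(ar+a\zeta(t)-N\eta t\bigr)$.
\end{prop}
\textbf{Proof}: The function $\psi=\exp(N\eta t-a\zeta(t))$ satisfies
$\psi'=(a\wp+N\eta)\psi$, and hence (\ref{ode}) with $b=a$. By the
Legendre relation its multipliers are $1$ and $(-1)^N$. We have
$\psi(t_1)\psi(t_2)=e^{-ar}\psi(t)$, so the construction for $C_+=0$
gives a multiple of $\Psi$.
\qed

These values can be checked directly from (\ref{taus}), which gives
$\tau_{-1}(\lambda)\Psi=(a\lambda+N\eta)^2\Psi$. In the limit
$\alpha_2\to\alpha_1$ they turn into the known elementary eigenvalues
of the spheroidal equation of order one \cite{fl57}.

\medskip
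Let us compare these results with earlier work. Proposition \ref{p1}
provides the separation which the variables of \cite{ts06} lack,
although our variables are complex for $b\ne0$ and those of
\cite{ts06} are real. The existence of such a classical separation is
due to Skrypnyk \cite{sk19}, and (\ref{X}) may well be another form of
his variables. An earlier reduction to quadratures, by three linked
points on a curve, is in \cite{ms05}. What we claim as new are
Propositions \ref{p2}--\ref{p4}.

The closest quantum result is that of Sklyanin and Takebe \cite{st99}
on the elliptic Gaudin model, whose two-site case degenerates to the
Clebsch system. Their separating integral operator is formal, in that
its action on the space of states is not studied, and they treat the
spectral problem for one site only. Here the separating operator is
explicit, it is a differential operator for integer $s$, and the
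correspondence with the spectrum is proved in both directions.

At $s=0$, Proposition \ref{p3} is the classical description by
ellipsoidal wave functions \cite{ar64}. Its two cases are analogues of
the Lam\'e polynomials and of the Brioschi--Halphen solutions of the
Lam\'e equation \cite{ww27}. The idea of describing spectra of Gaudin
type by conditions on monodromy comes from \cite{fr95}, and the use of
$D_+^s$ is an instance of the classical Euler transformation of linear
differential equations.

Veselov and Ye \cite{vy19} found one more potential on the sphere
which admits a quadratic integral for every monopole charge. It is not
polynomial along the generators, so the proof of Proposition \ref{p2}
does not apply to it. We do not know whether its spectrum has a
similar description.

\begin{thebibliography}{99}

\bibitem{ts06}
A.V. Tsiganov, {\em A note on elliptic coordinates on the Lie algebra
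$e(3)$}, J. Phys. A, \textbf{39}, L571, 2006; arXiv:nlin/0609019.

\bibitem{ms15}
F. Magri, T. Skrypnyk, {\em The Clebsch system}, arXiv:1512.04872.

\bibitem{sk19}
T. Skrypnyk, {\em ``Symmetric'' separation of variables for the
Clebsch system}, J. Geom. Phys., \textbf{135}, 204--218, 2019.

\bibitem{fms21}
Yu. Fedorov, F. Magri, T. Skrypnyk, {\em A new approach to separation
of variables for the Clebsch integrable system. Part I: Reduction to
quadratures}, arXiv:2102.03445.

\bibitem{ams12}
V.E. Adler, V.G. Marikhin, A.B. Shabat, {\em Quantum tops as examples
of commuting differential operators}, arXiv:1109.6770.

\bibitem{vy20}
A.P. Veselov, Y. Ye, {\em Integrable generalisations of Dirac magnetic
monopole}, arXiv:2006.06304.

\bibitem{wy76}
T.T. Wu, C.N. Yang, {\em Dirac monopole without strings: monopole
harmonics}, Nucl. Phys. B, \textbf{107}, 365--380, 1976.

\bibitem{ol74}
F.W.J. Olver, {\em Asymptotics and Special Functions}, Academic Press,
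New York, 1974.

\bibitem{fl57}
C. Flammer, {\em Spheroidal Wave Functions}, Stanford University
Press, 1957.

\bibitem{ms05}
V.G. Marikhin, V.V. Sokolov, {\em Separation of variables on a
non-hyperelliptic curve}, Reg. Chaot. Dyn., \textbf{10}, 59--70, 2005.

\bibitem{st99}
E.K. Sklyanin, T. Takebe, {\em Separation of variables in the elliptic
Gaudin model}, Commun. Math. Phys., \textbf{204}, 17--38, 1999;
arXiv:solv-int/9807008.

\bibitem{ar64}
F.M. Arscott, {\em Periodic Differential Equations}, Pergamon Press,
Oxford, 1964.

\bibitem{ww27}
E.T. Whittaker, G.N. Watson, {\em A Course of Modern Analysis}, 4th
ed., Cambridge University Press, 1927.

\bibitem{fr95}
E. Frenkel, {\em Affine algebras, Langlands duality and Bethe ansatz},
arXiv:q-alg/9506003.

\bibitem{vy19}
A.P. Veselov, Y. Ye, {\em New integrable two-centre problem on sphere
in Dirac magnetic field}, arXiv:1907.06174.

\end{thebibliography}
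\end{document}
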